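\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Virasoro conditions in positive characteristic]{The Virasoro
conditions and Fano varieties in positive characteristic}
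\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Virasoro conjecture is false for Fano varieties in every
positive characteristic. The counterexamples are smooth rational Fano
varieties of Picard number two whose cohomology is spanned by algebraic
cycles, and the conditions fail for every grading that could take the place
of the Hodge grading. In every positive characteristic we also construct a
threefold for which the conditions fail in each genus $g\ge1$.
\end{abstract}

\maketitle

Let $X$ be a smooth projective variety. Eguchi and Xiong proposed to compute
the higher genus Gromov-Witten invariants of $X$, when $X$ is Fano, by
combining topological recursion relations with the Virasoro conditions
\cite{EX}. Gathmann proved that this works for projective spaces, and asked
about other Fano varieties \cite{Ga}.

The two ingredients of the method are of a different nature. Topological
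recursion relations come from the moduli spaces of curves and make no
reference to the geometry of $X$ or to the ground field. The Virasoro
conditions, conjectured in \cite{EHX} and extended by S.~Katz (see
\cite{Ge}), contain a grading operator on the cohomology of $X$, which is
defined by the Hodge decomposition. Over the complex numbers they have been
established for varieties with semisimple quantum cohomology \cite{Gi},
\cite{Te} and for curves \cite{OP}. Recent preprints treat complete
intersections \cite{OA} and announce a proof for all smooth projective
varieties \cite{LWa}. The argument of \cite{LWa} takes place in Hodge
cohomology. This leaves open whether the Virasoro conditions are a general
property of algebraic curve counts, as the topological recursion relations
are, or a property of characteristic zero.

Some care is needed to pose this question in characteristic $p$, since
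$\ell$-adic cohomology has no Hodge decomposition. The obvious substitute is
half the cohomological degree. It gives wrong equations already for an
elliptic curve or a supersingular K3 surface. But this only means that the
grading has been chosen badly: these varieties lift to characteristic zero,
and the Hodge grading of a lift works. The real question is whether every
variety has \emph{some} grading for which the conditions hold.

We will show that the answer is no, even for Fano varieties. Let $q\ge3$ be a
power of $p$, let $F$ be the map raising the coordinates of an
$n$-dimensional vector space $V$ to the $q$-th power, and consider
\[
 X=\{(W,x)\;;\;W\subset V\text{ a 2-plane},\ x\subset V\text{ a hyperplane},\
 W+F(W)\subset x\}.
\]
For $n\ge\max(6,q+2)$ this is a smooth rational Fano variety of dimension
$3n-9$. We prove in theorem \ref{main} that only one grading is compatible
with the conditions in genus $0$, and that for this grading the condition
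$L_1$ fails in genus $1$. One of its coefficients, which should be zero,
equals
\[
 -\frac{n}{24q}\left(\frac{q^n-1}{q-1}\,(q-2)\big((n-3)(q-1)-2\big)
 +(q-1)^2\big(q(n-1)+2\big)-2n\right)<0 .
\]
This coefficient has curve class zero. For $n\ge7$ the conditions fail in
the class of a line as well. Our second result, theorem \ref{allgenus},
concerns higher genus. In every characteristic $p>0$ we construct a threefold,
again with only one possible grading, and a non-zero curve class in which the
errors of $L_1$ in genus $g=1,2,\dots$ are the coefficients of $u^{2g-2}$ in
\[
 \frac14\cdot\frac{u/2}{\sin(u/2)} .
\]
None of these coefficients is zero. In particular, no argument that is valid
over all fields can prove the Virasoro conjecture, even in a single positive
genus.

Our proofs build on several known ideas. The equivalence of the genus-1
condition in degree zero with the identity of Libgober and Wood \cite{LWo} is
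explained in \cite{Bo} and \cite{Ge}. The error term above is computed on an
auxiliary variety that for $q=3$ and $n=4$ is Hirokado's non-liftable
Calabi-Yau threefold \cite{Hi} (see also \cite{Ek}). Fano varieties with other
pathologies caused by the Frobenius map can be found in \cite{To}. For the
threefold we use Voisin's device of recording endomorphisms in a cohomology
ring by blowing up their graphs \cite{Vo}. Endomorphisms of supersingular
abelian varieties are used in a similar way in \cite{vDB} to obstruct
liftings.

The scope of these results is limited in three respects. They say nothing new
about complex Fano varieties. For the Fano examples we prove failure only in
genus $1$. Finally, we consider operators of the form given in \cite{EHX} with
an arbitrary grading, and do not exclude constraints of a different form.

Section \ref{virasoro} states the conditions and extracts the coefficients
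that we need. In section \ref{fano} we construct the Fano varieties and
determine their gradings, leaving one computation of Chern numbers to section
\ref{defect}. The threefold is treated in section \ref{higher}, and section
\ref{numbers} contains numerical values.


\section{The Virasoro conditions}\label{virasoro}

We work over an algebraically closed field $\Bbbk$ of characteristic $p>0$.
Let $X$ be a connected smooth projective variety of dimension $d$, and set
$c=c_1(X)$. By $H^*(X)$ we mean \'etale cohomology with coefficients in
$\bar\QQ_\ell$ for a prime $\ell\ne p$, with Tate twists trivialized. Curve
classes are taken modulo numerical equivalence.

For stable maps and Gromov-Witten invariants in characteristic $p$ we refer
to \cite{AO} and \cite{Po}. Inseparable maps will not occur in this paper. We
only use the class $\beta=0$, and classes in which every stable map has a
single non-contracted component, mapped isomorphically onto a smooth rational
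curve. The moduli spaces are then Deligne-Mumford stacks, and the construction
of \cite{BF} and \cite{B} applies with its usual properties.

\begin{definition}
A \emph{grading} of $X$ is a diagonalizable endomorphism $\mu$ of $H^*(X)$
that preserves every $H^i(X)$, is skew-adjoint for the Poincar\'e pairing, and
satisfies
\[
 \mu(1)=-\tfrac d2,\qquad \mu(c\,\gamma)=c\,\mu(\gamma)+c\,\gamma .
\]
The \emph{standard grading} $\mu_0$ acts on $H^i(X)$ as multiplication by
$\frac{i-d}2$.
\end{definition}

These are the formal properties of the operator that acts by $i-\frac d2$ on
$H^{i,j}$ in the complex case. We do not require the eigenvalues to be
rational.

Fix a grading, and a homogeneous basis $\{T_a\}$ of $H^*(X)$ with $T_0=1$ and
$\mu(T_a)=\mu_aT_a$. Write the class of the diagonal as
$\sum_aT^a\otimes T_a$, and put $b_a=\mu_a+\frac12$ and $s=\frac{3-d}2$. The
genus-$g$ potential is
\[
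 F_g=\sum_\beta Q^\beta\Big\langle\exp\Big(\sum_{m,a}t^a_m\tau_m(T_a)\Big)
 \Big\rangle_{g,\beta},
\]
and its derivatives are denoted by $\llangle\cdots\rrangle_g$. Odd classes are
subject to the usual sign rule. Unstable invariants and insertions $\tau_m$
with $m<0$ are zero. Let $[x]^k_j$ be the coefficient of $z^j$ in
$(z+x)(z+x+1)\cdots(z+x+k)$. For $g,k\ge0$ we set
\begin{small}\begin{align*}
 \Psi_{g,k}=&-\sum_j[s]^k_j\,\llangle\tau_{k+1-j}(c^j)\rrangle_g \tag{A}\\
 &+\sum_{j,a}\sum_{m\ge0}[b_a+m]^k_j\,t^a_m\,
    \llangle\tau_{k+m-j}(c^jT_a)\rrangle_g \tag{B}\\
 &+\frac12\sum_{j,a}\sum_{m=j-k}^{-1}(-1)^m[b_a+m]^k_j\,
    \llangle\tau_{-m-1}(T^a)\,\tau_{k+m-j}(c^jT_a)\rrangle_{g-1} \tag{C}\\
 &+\frac12\sum_{j,a}\sum_{m=j-k}^{-1}\sum_{h=0}^g(-1)^m[b_a+m]^k_j\,
    \llangle\tau_{-m-1}(T^a)\rrangle_h\,
    \llangle\tau_{k+m-j}(c^jT_a)\rrangle_{g-h}. \tag{D}
\end{align*}\end{small}%
For $g=0$ one has to add $\frac12\int_Xc^{k+1}(\sum_at^a_0T_a)^2$. For
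$(g,k)=(1,0)$ one has to add a constant, whose value will play no role.

The \emph{Virasoro conditions} for $(X,\mu)$ consist of the string equation
and the equations $\Psi_{g,k}=0$. There are second order differential
operators $L_k$ with
\[
 L_k\,\mathcal Z=\Big(\sum_g\hbar^{g-1}\Psi_{g,k}\Big)\mathcal Z,
 \qquad\text{where }\mathcal Z=\exp\Big(\sum_g\hbar^{g-1}F_g\Big),
\]
and they satisfy $[L_1,L_k]=(1-k)L_{k+1}$ for $k\ge1$ \cite{Ge}. For the
standard grading we have $\Psi_{0,k}=0$ for all $k$ \cite{LT}, \cite{Ge}. This
is a formal consequence of the dimension condition, the string, dilaton and
divisor equations, and the topological recursion relation in genus $0$. It is
therefore valid over $\Bbbk$.

The first condition in genus $0$ restricts the choice of the grading.

\begin{lemma}\label{derivation}
Let $\mu$ be a grading with $\Psi_{0,0}=0$. Then $\nu=\mu-\mu_0$ is a
diagonalizable, degree-preserving, skew-adjoint derivation of the ring
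$H^*(X)$. It annihilates $c$ and $H^{2d}(X)$, and
$\langle\nu(\gamma)\rangle_{0,\beta}=0$ for all $\gamma$ and $\beta$.
\end{lemma}

\begin{proof}
It follows from the definition that $\nu$ is diagonalizable,
degree-preserving and skew-adjoint, and that $\nu(1)=\nu(c)=0$. By duality it
vanishes on $H^{2d}(X)$. For $k=0$ the grading occurs only in (B).
Subtracting the equations $\Psi_{0,0}=0$ for $\mu$ and $\mu_0$ gives
\[
 \sum_{i=1}^m\langle\gamma_1\cdots\nu(\gamma_i)\cdots\gamma_m
 \rangle_{0,\beta}=0 .
\]
The case $m=1$ is the last claim. For $m=3$ and $\beta=0$ we move $\nu$ off
$\gamma_3$ by skew-adjointness, and obtain
$\nu(\gamma_1\gamma_2)=\nu(\gamma_1)\gamma_2+\gamma_1\nu(\gamma_2)$.
\end{proof}

Now let us turn to genus $1$. We define the \emph{defect} of $X$ to be
\[
 \delta(X)=\frac1{12}\int_X\big(d\,c_d+2\,c_1c_{d-1}\big)
 -\sum_i(-1)^i\Big(\frac{i-d}2\Big)^2\dim H^i(X).
\]

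\begin{lemma}\label{degreezero}
For the standard grading, the coefficient of $Q^0\,t^0_0$ in $\Psi_{1,1}$ is
$\frac12\delta(X)$.
\end{lemma}

\begin{proof}
Let $\chi=\int_Xc_d$ be the Euler characteristic. We have
$\langle\tau_1(1)\rangle_{1,0}=\frac\chi{24}$ and
$\langle c\rangle_{1,0}=-\frac1{24}\int_Xc_1c_{d-1}$. By the string equation,
(A) contributes
\[
 -s(s+1)\langle\tau_1(1)\rangle_{1,0}-(2s+1)\langle c\rangle_{1,0}.
\]
As $b_0=s-1$, the term (B) contributes
\[
 (s-1)s\,\langle\tau_1(1)\rangle_{1,0}+(2s-1)\langle c\rangle_{1,0}.
\]
In (C) we have $j=0$, $m=-1$, and $[b_a-1]^1_0=\mu_a^2-\frac14$. So this term
gives $-\frac12$ times the supertrace of $\mu_0^2-\frac14$. Every summand of
(D) contains an unstable invariant. The total is
\[
 \frac{(d-3)\chi}{24}+\frac1{12}\int_Xc_1c_{d-1}+\frac\chi8
 -\frac12\sum_i(-1)^i\Big(\frac{i-d}2\Big)^2\dim H^i(X)
 =\frac{\delta(X)}2. \qedhere
\]
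\end{proof}

If there are enough rational curves through a point, this error cannot remain
confined to degree zero.

\begin{lemma}\label{positive}
Assume that $d\ge2$, that $H^*(X)$ is even, and that $\delta(X)\ne0$. Let
$\beta$ be an effective class that is not a sum of two non-zero effective
classes, and assume that $\langle\tau_{k-1}(\pt)\rangle_{0,\beta}\ne0$ for
some $k\ge2$. Then, for the standard grading, at least one of $\Psi_{1,1}$,
$\Psi_{1,k}$, $\Psi_{1,k+1}$ has a non-zero $Q^\beta$-part.
\end{lemma}

\begin{proof}
We work modulo all monomials $Q^{\beta'}$ with $\beta'\ne0,\beta$. Let $v_i$
be the vector field in the variables $t^a_m$ for which $v_iF_g$ is, for $g>0$,
the sum of all terms of $\Psi_{g,i}$ that contain $F_g$. These are (A), (B),
and the summands $h=0,g$ of (D). Apply $[L_1,L_k]=(1-k)L_{k+1}$ to
$\mathcal Z$ and divide by $\mathcal Z$. Since all $\Psi_{0,i}$ vanish, the
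coefficient of $\hbar^0$ is
\[
 v_1\Psi_{1,k}-v_k\Psi_{1,1}=(1-k)\Psi_{1,k+1}. \tag{$*$}
\]
By the dimension condition, $Q^0\,t^a_m$ can occur in $\Psi_{1,i}$ only if
$m+\frac12\deg T_a-1=-i$. So the $Q^0$-part of $\Psi_{1,k}$ has no linear
term, and that of $\Psi_{1,1}$ has the linear term $\frac12\delta(X)\,t^0_0$
by lemma \ref{degreezero}.

Suppose that the three $Q^\beta$-parts vanish. Setting $t=0$ in $(*)$, we
conclude that the coefficient of $Q^\beta\,\partial/\partial t^0_0$ in $v_k$
is zero at $t=0$. This coefficient comes from two kinds of summands of (D):
those with $m=-1$, $T^a=1$, and those with $m=-k$, $T_a=1$. In both cases
$j=0$. Their contributions are equal, with sum
\[
 -\prod_{i=0}^k\Big(\frac{d-1}2+i\Big)\cdot
 \langle\tau_{k-1}(\pt)\rangle_{0,\beta}\ne0 .
\]
This is a contradiction.
\end{proof}


\section{The Fano varieties}\label{fano}

In view of these lemmas we look for a Fano variety with non-zero defect whose
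cohomology ring has no derivations as in lemma \ref{derivation}.

Fix a power $q\ge3$ of $p$ and an integer $n\ge\max(6,q+2)$. Let $V=\Bbbk^n$,
and let $F:V\to V$ raise all coordinates to the $q$-th power. Denote by $G$
the Grassmannian of 2-planes $W\subset V$, and by $S\subset V\otimes\calO_G$
its tautological bundle. The Frobenius pull-back $F^*S$ is the subbundle of
$V\otimes\calO_G$ with fiber $F(W)$ at $W$. Set $\calE=S\oplus F^*S$, and let
$\varphi:\calE\to V\otimes\calO_G$ be the sum of the two inclusions.

Let $\PP^\vee$ be the space of hyperplanes $x\subset V$. The map $\varphi$
defines a section of $\calE^\vee\boxtimes\calO(1)$ on $G\times\PP^\vee$, whose
zero scheme is
\[
 X=\{(W,x)\;;\;W\subset x,\ F(W)\subset x\}.
\]
We write $\sigma=c_1(S^\vee)$ and $h=c_1(\calO(1))$. The number of
$\FF_q$-rational points of $\PP^{n-1}$ will be denoted by
\[
 N=\frac{q^n-1}{q-1}.
\]

\begin{lemma}\label{smooth}
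$X$ is a smooth rational Fano variety of dimension $3n-9$.
\end{lemma}

\begin{proof}
Choose a local frame $w_1,w_2$ of $S$, and represent $x$ by a linear form. The
equations of $X$ are $x(w_i)=0$ and $x(Fw_i)=0$ for $i=1,2$. A first order
deformation of $W$ does not affect the last two equations, because $F$ has
zero differential, and it can change the first two arbitrarily. A first order
deformation of $x$ can change the last two arbitrarily. Hence $X$ is smooth of
codimension $4$.

The fiber of $X\to G$ over $W$ is a projective space $\PP^{n-5+j}$, where
$j=\dim(W\cap F(W))$. So $X$ is connected, and it is a projective bundle over
the dense open subset of $G$ on which $j=0$. In particular it is rational.
By adjunction,
\[
 c_1(X)=(n-q-1)\,\sigma+(n-4)\,h ,
\]
which is ample.
\end{proof}

The jumps of the fibers are accounted for by a second variety. We use
projective bundles of lines throughout. Let $Y\subset\PP(\calE)$ be the zero
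scheme of the section of $V\otimes\calO(1)$ defined by $\varphi$. It
parametrizes the lines in the kernel of $\varphi$, so that
\[
 Y=\{(W,L)\;;\;L\subset W\cap F(W)\text{ a line}\}.
\]
Thus $Y$ is also the zero scheme of the natural section of $\Hom(L,V/F^*S)$
on the flag variety $\PP(S)$. To first order $F(W)$ is constant, whereas $L$
can move arbitrarily. Hence this section is transverse, and $Y$ is smooth of
dimension $n-1$. This is the expected dimension in $\PP(\calE)$ as well.

We compare $Y$ with
\[
 Y'=\{(W,L')\;;\;L'\subset W,\ F(L')\subset W\}\subset\PP(S).
\]
The map $F(L')\to V/L'$ is a section of a bundle of rank $n-1$ on $\PP(V)$.
In affine coordinates it is given by the functions $z_i^q-z_i$, so it vanishes
transversally at the $N$ rational points. Therefore $Y'$ is the blow-up of
$\PP(V)$ in these points. The morphism
\[
 \pi:Y'\to Y,\qquad (W,L')\mapsto(W,F(L'))
\]
is finite, surjective and purely inseparable. In particular it induces an
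isomorphism on cohomology.

For a smooth projective variety $Z$ with even cohomology we set
$P_Z(y)=\sum_i\dim H^{2i}(Z)\,y^i$.

\begin{lemma}\label{betti}
The cohomology of $X$ is even, and
\[
 P_X(y)=(1+y+\cdots+y^{n-5})\,P_G(y)+y^{n-4}P_Y(y).
\]
\end{lemma}

\begin{proof}
The fibers of $X$ and $Y$ over a point of $G$ are $\PP^{n-5+j}$ and
$\PP^{j-1}$, respectively. So the number of points of $X$ over an extension of
$\FF_q$ with $y$ elements is the polynomial on the right hand side. The claim
follows from the Weil conjectures.
\end{proof}

To describe the ring structure we use the other projection $X\to\PP^\vee$. Let
$\Sigma\subset\PP^\vee$ be the set of the $N$ rational hyperplanes. For
$x\in\Sigma$ the reduced fiber over $x$ is the Grassmannian
$\Phi_x=\Gr(2,x)$, which has codimension $n-3$ in $X$. Let $e_x$ be its class,
and let $A\subset H^*(X)$ be the subring generated by $h$, $\sigma$ and
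$c_2(S)$. The group $\Gamma=GL_n(\FF_q)$ acts on $X$. It fixes $A$ pointwise
and permutes the $e_x$ transitively.

\begin{lemma}\label{ring}
We have $H^*(X)=A+\sum_{x\in\Sigma}A\,e_x$. Moreover, $e_xe_{x'}=0$ for
$x\ne x'$, and $\int_Xe_x^3=q^{2n-6}$.
\end{lemma}

\begin{proof}
Let $U=\PP^\vee\setminus\Sigma$, and let $X_U$ be its inverse image in $X$.
The pairs $(W,x)$ with $x\in U$ and $W\subset x\cap F(x)$ form a Grassmann
bundle over $U$. The map $(W,x)\mapsto(W,F(x))$ is a universal homeomorphism
from this bundle to $X_U$. As the even cohomology of $U$ is generated by $h$,
it follows that $A$ surjects onto the even cohomology of $X_U$. It also
surjects onto $H^*(\Phi_x)$. Since $H^*(X)$ is even, the Gysin sequence gives
the first claim.

The subvarieties $\Phi_x$ are disjoint. The normal bundle of $\Phi_x$ in
$G\times\PP^\vee$ is $S^\vee\oplus\calO^{n-1}$, and that of $X$ restricts to
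$S^\vee\oplus F^*S^\vee$. So the normal bundle of $\Phi_x$ in $X$ has the same
Chern classes as $F^*(x/S)^\vee$. Hence
\[
 \int_Xe_x^3=q^{2(n-3)}\int_{\Gr(2,x)}c_{n-3}(x/S)^2=q^{2n-6},
\]
because two general vectors lie in exactly one 2-plane.
\end{proof}

\begin{proposition}\label{rigid}
Let $\nu$ be a diagonalizable, degree-preserving, skew-adjoint derivation of
$H^*(X)$ with $\nu(c)=0$. Then $\nu=0$.
\end{proposition}

\begin{proof}
Let $d=3n-9$. For $2i\le d$ the bilinear form
$(\gamma,\gamma')\mapsto\int_X\gamma\gamma'c^{d-2i}$ on $H^{2i}(X)$ is
non-degenerate by the hard Lefschetz theorem \cite{D}. As $\nu$ is
skew-adjoint for this form, its trace on $H^{2i}(X)$ is zero. Since it is
diagonalizable, we conclude:
\[
 \text{if $\nu$ has rank at most $1$ on $H^{2i}(X)$, then it vanishes there.}
 \tag{$**$}
\]
We have $n-3\ge3$, so by lemma \ref{ring} the spaces $H^2(X)$ and $H^4(X)$ are
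contained in $A$. The first is spanned by $h$ and $\sigma$ and contains $c$.
So $\nu$ vanishes on it by $(**)$. The second is spanned by $c_2(S)$ and
products of divisors, and $(**)$ applies again. Thus $\nu(A)=0$.

Now fix $x\in\Sigma$. For $x'\ne x$ we apply $\nu$ to the relation
$e_xe_{x'}^2=0$ and use $e_xe_{x'}=0$. For $x'=x$ we use that $\nu(e_x^3)=0$,
as $e_x^3$ is a multiple of $c^d$. In both cases the result is
\[
 \int_X\nu(e_x)\,e_{x'}^2=0 .
\]
Write $\nu(e_x)=\alpha+\sum_{x'}a_{x'}e_{x'}$ with $\alpha\in A$ and scalars
$a_{x'}$. The last equation says that
$q^{2n-6}a_{x'}=-\int_X\alpha\,e_{x'}^2$. By symmetry under $\Gamma$ this
number is independent of $x'$. Hence $\nu(e_x)$ is $\Gamma$-invariant.

It follows that $\nu$ maps all of $H^{2(n-3)}(X)$ to $\Gamma$-invariant
classes. The differences $e_x-e_{x'}$ are orthogonal to such classes for the
above form, so by skew-adjointness they lie in the kernel of $\nu$. Together
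with the classes in $A$ they span a subspace of $H^{2(n-3)}(X)$ of codimension
at most $1$. A last application of $(**)$ gives $\nu(e_x)=0$ for all $x$, and
so $\nu=0$ by lemma \ref{ring}.
\end{proof}

In the next section we will see that $\delta(X)<0$. Granting this, we have
proved our first theorem.

\begin{theorem}\label{main}
Let $q\ge3$ be a power of $p$, and let $n\ge\max(6,q+2)$. Then $X$ is a smooth
rational Fano variety of Picard number two whose cohomology is spanned by
algebraic cycles, and the Virasoro conditions fail for every grading of $X$.
More precisely:
\begin{enumerate}
\item[(i)] The standard grading is the only grading with $\Psi_{0,0}=0$.
\item[(ii)] For the standard grading, the coefficient of $Q^0\,t^0_0$ in
 $\Psi_{1,1}$ is $\frac12\delta(X)<0$.
\item[(iii)] Let $n\ge7$, and let $\beta$ be the class of a line in a fiber of
 $X\to G$. For the standard grading, at least one of $\Psi_{1,1}$,
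 $\Psi_{1,n-5}$, $\Psi_{1,n-4}$ has a non-zero $Q^\beta$-part.
\end{enumerate}
\end{theorem}

\begin{proof}
The geometric statements are contained in lemmas \ref{smooth}, \ref{betti} and
\ref{ring}. Part (i) follows from lemma \ref{derivation} and proposition
\ref{rigid}, and part (ii) from lemma \ref{degreezero} and proposition
\ref{formula}.

For (iii), note that $\beta$ has degree $1$ with respect to the very ample
class $\sigma+h$. So it cannot be decomposed. The curves of class $\beta$
through a general point are the lines through a point in a general fiber
$\PP^{n-5}$. They are unobstructed and form a $\PP^{n-6}$, on which the
cotangent line class is the hyperplane class. Hence
$\langle\tau_{n-6}(\pt)\rangle_{0,\beta}=1$, and lemma \ref{positive} applies
with $k=n-5$.
\end{proof}

\begin{remark}
The variety $X$ does not lift to characteristic zero. This can be seen without
Gromov-Witten theory. The operator acting by $\frac{i-j}2$ on the summand
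$H^{i,j}$ of the cohomology of a lift would be a derivation as in proposition
\ref{rigid}. So the lift would only have Hodge types $(i,i)$, and equation
\eqref{lw} below would give $\delta(X)=0$.
\end{remark}


\section{Computation of the defect}\label{defect}

It remains to prove the following formula.

\begin{proposition}\label{formula}
The defect of the variety $X$ of section \ref{fano} is
\[
 \delta(X)=-\frac n{12q}\Big(N(q-2)\big((n-3)(q-1)-2\big)
 +(q-1)^2\big(q(n-1)+2\big)-2n\Big).
\]
In particular, it is negative.
\end{proposition}

We first transfer the problem from $X$ to $Y$. For a smooth projective variety
$Z$ of dimension $d$ with Chern roots $x_1,\dots,x_d$, the
Hirzebruch-Riemann-Roch theorem gives
\[
 \chi_Z(y):=\sum_i(-y)^i\chi(Z,\Omega_Z^i)=\int_Z\prod_ix_if(x_i),
 \qquad\text{where }f(z)=\frac{1-ye^{-z}}{1-e^{-z}} .
\]
The identity of Libgober and Wood \cite{LWo} is
\begin{equation}\label{lw}
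 \sum_i(-1)^i\Big(i-\frac d2\Big)^2\chi(Z,\Omega_Z^i)
 =\frac1{12}\int_Z\big(d\,c_d+2\,c_1c_{d-1}\big).
\end{equation}
It is obtained by expanding the above formula at $y=1$, and so it holds in any
characteristic.

Assume now that $Z$ has even cohomology. Both $\chi_Z$ and $P_Z$ are
palindromic with center $\frac d2$, and their value at $y=1$ is the Euler
characteristic. Together with \eqref{lw} this shows that
\begin{equation}\label{second}
 \chi_Z(y)-P_Z(y)=\tfrac12\,\delta(Z)\,(y-1)^2+O\big((y-1)^3\big).
\end{equation}
The left hand side vanishes for $Z=G$ and $Z=Y'$. Indeed, these varieties have
the same Chern and Betti numbers as their complex counterparts, which only
have Hodge types $(i,i)$.

\begin{lemma}\label{transfer}
$\delta(X)=\delta(Y)$.
\end{lemma}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_4$ be the Chern roots of $\calE$. The normal
bundle of $X$ in $G\times\PP^\vee$ has the Chern roots $h-\epsilon_j$, and
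that of $Y$ in $\PP(\calE)$ is $\calO(1)^n$. Since $zf(z)$ has the value $1-y$
at $z=0$, the push-forward formula for projective bundles gives
\[
 (1-y)\chi_X=\int_GI_X\prod_ix_if(x_i),\qquad
 (1-y)\chi_Y=\int_GI_Y\prod_ix_if(x_i),
\]
where the $x_i$ are the Chern roots of $G$, and
\[
 I_X=\res_{z=0}\frac{f(z)^n}{\prod_jf(z-\epsilon_j)}\,dz,\qquad
 I_Y=\sum_i\res_{z=-\epsilon_i}\frac{\prod_jf(z+\epsilon_j)}{f(z)^n}\,dz .
\]
To compare these power series in the $\epsilon_j$, we regard the $\epsilon_j$
as small distinct non-zero complex numbers and $y$ as a general complex
number. Consider the rational differential form
\[
 -\Big(\frac{1-yw}{1-w}\Big)^n\prod_{j=1}^4
 \frac{1-we^{\epsilon_j}}{1-ywe^{\epsilon_j}}\cdot\frac{dw}w .
\]
Its residues at $0$ and $\infty$ are $-1$ and $y^{n-4}$. The substitution
$w=e^{-z}$ shows that its residue at $1$ is $I_X$. The substitution $w=e^z/y$
turns it into $-y^{n-4}f(z)^{-n}\prod_jf(z+\epsilon_j)\,dz$, so its other four
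residues add up to $-y^{n-4}I_Y$. By the residue theorem,
$I_X=1-y^{n-4}+y^{n-4}I_Y$. Therefore
\[
 \chi_X=(1+y+\cdots+y^{n-5})\,\chi_G+y^{n-4}\chi_Y .
\]
Subtracting the equation of lemma \ref{betti} we get
$\chi_X-P_X=y^{n-4}(\chi_Y-P_Y)$, and the lemma follows from \eqref{second}.
\end{proof}

The Chern numbers of $Y$ can be computed on the blow-up $Y'$. Put $m=n-1$ and
$r=q-1$. Let $H$ be the hyperplane class on $Y'$, and let $E$ be the sum of
the exceptional divisors. Then
\[
 HE=0,\qquad\int H^m=1,\qquad\int E^m=(-1)^{m-1}N .
\]

\begin{lemma}\label{chern}
The total Chern class of $Y$ satisfies
\[
 \pi^*c(Y)=\frac{(1+H)^n(1-qrH)}{1-rH}+(1+qE)(1-E)^m-1 .
\]
\end{lemma}

\begin{proof}
The tangent bundle of $\PP(S)$ has the class $\Hom(L,V/L)+\Hom(S/L,V/S)$ in
$K$-theory. Subtracting the normal bundle $\Hom(L,V/F^*S)$ of $Y$, we find
\[
 T_Y=\Hom(L,F^*S/L)+\Hom(S/L,V/S).
\]
On $Y'$ we have $L'=\calO(-H)$ and $\pi^*L=F^*L'=\calO(-qH)$. The map
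$F^*L'\to S/L'$ has the zero divisor $E$, so $S/L'=\calO(-qH+E)$. Consequently
\[
 \pi^*(S/L)=\calO(-H+E),\qquad\pi^*(F^*S/L)=\calO(-q^2H+qE),
\]
and
\[
 \pi^*c(Y)=\frac{(1-qrH+qE)(1+H-E)^n}{1-rH-E}.
\]
Now use $HE=0$.
\end{proof}

\begin{proof}[Proof of proposition \ref{formula}]
Write $(1+H)^n/(1-rH)=\sum_ja_jH^j$. Then $a_j-ra_{j-1}=\binom nj$, and
$a_m=((1+r)^n-1)/r=N$. The coefficient of $H^j$ in lemma \ref{chern} is
$a_j-qra_{j-1}=q\binom nj-ra_j$. So we obtain
\begin{align*}
 \pi^*c_1(Y)&=(n-r^2)\,H+(q-m)\,E,\\
 \pi^*c_{m-1}(Y)&=\Big(q\tbinom n2+n-N\Big)H^{m-1}
   +(-1)^{m-1}\Big(m-q\tbinom m2\Big)E^{m-1},\\
 \pi^*c_m(Y)&=(qn-rN)\,H^m+(-1)^{m-1}(qm-1)\,E^m .
\end{align*}
The last class has degree $q(n+N(m-1))$, which is $q$ times the common Euler
characteristic of $Y$ and $Y'$. Thus $\pi$ has degree $q$, and
\[
 q\int_Yc_1c_{m-1}=(n-r^2)\Big(q\tbinom n2+n-N\Big)
 +N(q-m)\Big(m-q\tbinom m2\Big).
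\]
For the blow-up itself we have $c(Y')=(1+H)^n+(1+E)(1-E)^m-1$, and hence
\[
 \int_{Y'}c_1c_{m-1}=n\tbinom n2+N(1-m)\Big(m-\tbinom m2\Big).
\]
The varieties $Y$ and $Y'$ have the same Betti numbers, and $\delta(Y')=0$.
Therefore
\begin{align*}
 6q\,\delta(Y)&=q\int_Yc_1c_{m-1}-q\int_{Y'}c_1c_{m-1}\\
 &=-N\Big(n-r^2-rm^2+qr\tbinom m2\Big)+n^2-nr^2-qr^2\tbinom n2\\
 &=-\frac n2\Big(N(r-1)\big((m-2)r-2\big)+r^2(qm+2)-2n\Big).
\end{align*}
By lemma \ref{transfer} this is the stated formula. As $r\ge2$ and $m\ge5$,
the first summand in the last bracket is positive, and $r^2(qm+2)>2n$. So
$\delta(X)<0$.
\end{proof}

The proof of theorem \ref{main} is now complete.


\section{Arbitrary genus}\label{higher}

In this section we construct a threefold for which the error can be computed
in all genera at once.

Let $J$ be a supersingular elliptic curve over $\Bbbk$. Then
$\End(J)\otimes\QQ$ is a quaternion algebra, and after extension of scalars it
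acts faithfully on $H^1(J)$ (see \cite{S}, III.7.4 and V.3.1). So we can choose
$\phi_1,\phi_2\in\End(J)$ such that $\phi_1^*$ and $\phi_2^*$ generate the
full matrix algebra $\End(H^1(J))$. Let $C_1,\dots,C_5\subset J^2$ be the curve
$0\times J$ and the graphs of $0$, $1$, $\phi_1$, $\phi_2$. Each of them is a
direct factor of $J^2$.

Pick distinct points $z_1,\dots,z_5\in\PP^1$, and let $Z$ be the blow-up of
$J^2\times\PP^1$ along the disjoint curves $C_i\times\{z_i\}$. Denote the
exceptional divisors by $D_i\cong C_i\times\PP^1$, and the class of a fiber
of $D_i\to C_i$ by $\beta_i$. A curve of class $\beta_i$ is contracted by the
blow-down map and has intersection number $-1$ with $D_i$, so it is one of
these fibers. If $\eta$ is the class of a fiber of $Z\to\PP^1$, then
$c=c_1(Z)=2\eta-\sum_iD_i$.

\begin{lemma}\label{rigid2}
The standard grading is the only grading of $Z$ with $\Psi_{0,0}=0$.
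\end{lemma}

\begin{proof}
Let $\nu$ be as in lemma \ref{derivation}. The fibers of $D_i$ have normal
bundle $\calO\oplus\calO(-1)$, so they are unobstructed and
$\langle\gamma\rangle_{0,\beta_i}=\int_Z\gamma D_i$. The last statement of the
lemma and skew-adjointness now imply that $\nu(D_i)=0$. As $\nu(c)=0$, we also
have $\nu(\eta)=0$.

Being a derivation, $\nu$ preserves the annihilator of $D_i$ in
$H^1(Z)=H^1(J)\oplus H^1(J)$. This annihilator is the kernel of the
restriction map to $H^1(C_i)$. The five kernels are the first summand and the
subspaces
\[
 \{(-\phi^*\alpha,\alpha)\;;\;\alpha\in H^1(J)\}\qquad
 \text{for }\phi=0,1,\phi_1,\phi_2 .
\]
The first three show that $\nu$ acts on both summands by the same
endomorphism. The last two show that this endomorphism commutes with
$\phi_1^*$ and $\phi_2^*$, so it is a scalar $\lambda$. Then $\nu$ acts on
$H^6(Z)=\eta\cdot\bigwedge^4H^1(Z)$ by $4\lambda$, and hence $\lambda=0$.
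Since $H^*(Z)$ is generated by $H^1(Z)$, $\eta$ and the $D_i$, we conclude
that $\nu=0$.
\end{proof}

We write $C$, $D$, $\beta$ for $C_1$, $D_1$, $\beta_1$. Let
$\omega\in H^2(D)$ be the pull-back of the class of a point of $\PP^1$, so
that $D|_D=-\omega$ and $c|_D=\omega$. Near $D$, the threefold $Z$ is the
product of $C$ with a surface containing a $(-1)$-curve. Therefore
\[
 \bar M_{h,m}(Z,\beta)=C\times\bar M_{h,m}(\PP^1,1),
\]
and the virtual fundamental class is
\begin{equation}\label{vir}
 [C]\times\Big(e\big(R^1\rho_*{\rm ev}^*(\calO\oplus\calO(-1))\big)
 \cap[\bar M_{h,m}(\PP^1,1)]^{\rm virt}\Big).
\end{equation}
Here $\rho$ is the universal curve and ${\rm ev}$ the universal map. Let $n_h$
be the degree of the second factor for $m=0$. The space
$\bar M_{h,0}(\PP^1,1)$ is a proper Deligne-Mumford stack over $\ZZ$, and its
obstruction theory and the above bundle are defined over $\ZZ$. So $n_h$ does
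not depend on the characteristic. Over the complex numbers it has been
computed by Pandharipande \cite{P}, as the contribution of a rational curve of
anticanonical degree $1$ to the genus-$h$ invariants of a threefold. His result
is
\begin{equation}\label{sine}
 \sum_{h\ge0}n_hu^{2h}=\frac{u/2}{\sin(u/2)} .
\end{equation}
In particular all $n_h$ are positive.

\begin{theorem}\label{allgenus}
For every grading of $Z$ with $\Psi_{0,0}=0$ and every $g\ge1$, the
coefficient of $Q^\beta$ in $\Psi_{g,1}$ at $t=0$ is $\frac14n_{g-1}$. In
particular, the Virasoro conditions then fail in every positive genus.
\end{theorem}

\begin{proof}
By lemma \ref{rigid2} the grading is the standard one. As $d=3$ we have $s=0$,
so (A) contributes
$-\langle\tau_1(c)\rangle_{g,\beta}-\langle c^2\rangle_{g,\beta}$. Both
invariants vanish by \eqref{vir}, because the integrands are pulled back from
$\bar M_{g,1}(\PP^1,1)$. The term (B) is zero at $t=0$.

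In (C) and (D), the summand with index $a$ has the coefficient
$-\frac12(\mu_a^2-\frac14)$. This is zero if $T_a$ has degree $2$ or $4$. A
one-point primary invariant of class $\beta$ can be non-zero only for an
insertion of degree $4$, so (D) vanishes. Classes of degree $5$ or $6$
restrict to zero on $D$, so in (C) only the $T_a$ of degree $3$ remain. The
coefficient in question is thus
\[
 \frac18\sum_{\deg T_a=3}\langle T^a\,T_a\rangle_{g-1,\beta}.
\]
The space $H^3(Z)$ is the orthogonal direct sum of $H^3(J^2\times\PP^1)$ and
the subspaces $D_i\cdot H^1(C_i)$. Only the summand $D\cdot H^1(C)$ has
non-zero restriction to $D$. For $\alpha,\alpha'\in H^1(C)$ we have
\[
 (D\alpha)|_D=-\omega\alpha,\qquad
 \int_Z(D\alpha)(D\alpha')=-\int_C\alpha\alpha' .
\]
Hence $\sum_{\deg T_a=3}T^a\otimes T_a$ restricts on $D\times D$ to
$-(\omega\otimes\omega)\cdot\Delta^{1,1}$, where $\Delta^{1,1}$ is the
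component in $H^1(C)\otimes H^1(C)$ of the class of the diagonal of $C$. The
two marked points have the same image in $C$, and $\Delta^{1,1}$ has degree
$-2$ on the diagonal. By \eqref{vir} and the divisor equation the sum above is
therefore $2n_{g-1}$. The theorem follows.
\end{proof}


\section{Some numbers}\label{numbers}

We close with the values of the error terms in the smallest cases.

\begin{example}
For the Fano varieties of theorem \ref{main}, lemma \ref{betti} gives the
Euler characteristic $\chi=n\binom{n-2}2+N(n-2)$. The defects are taken from
proposition \ref{formula}.
\[
\begin{array}{|ccc|rrrr|}\hline
 p & q & n & \dim X & N & \chi & \delta(X)\\ \hline
 2 & 4 & 6 & 9  & 1365    & 5496     & -2412\\
 2 & 4 & 7 & 12 & 5461    & 27375    & -15960\\
 3 & 3 & 6 & 9  & 364     & 1492     & -252\\
 3 & 3 & 7 & 12 & 1093    & 5535     & -1288\\
 5 & 5 & 7 & 12 & 19531   & 97725    & -95760\\
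 7 & 7 & 9 & 18 & 6725601 & 47079396 & -122502240\\ \hline
\end{array}
\]
\end{example}

\begin{example}
The computation of $\delta(Y)$ is valid outside the Fano range as well. For
$q=3$ and $n=4$ it gives $c_1(Y)=0$ and $\delta(Y)=-4$. This can be checked
directly, since every threefold with even cohomology has defect
$\frac16\int c_1c_2-4$. For $q=2$ the formula gives zero for all $n$. This is
the reason why we use $q=4$ in characteristic $2$.
\end{example}

\begin{example}
By \eqref{sine}, the first errors for the threefold of theorem \ref{allgenus}
are as follows. They are the same in every characteristic $p>0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|cccc|}\hline
 g & 1 & 2 & 3 & 4\\ \hline
 \frac14n_{g-1} & \frac14 & \frac1{96} & \frac7{23040} & \frac{31}{3870720}\\
 \hline
\end{array}
\]
\end{example}


\end{document}
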